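\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Log-majorization and Schur positivity along cliques\\
for all claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independence polynomial of a claw-free graph with nonnegative vertex
weights factors as $\prod_i(1+u_it)$ with $u_1\ge u_2\ge\dots\ge0$. The
Stanley--Gasharov conjecture, disproved in 2026, would have implied that each
product $u_1\cdots u_k$ is nondecreasing in the weights. Siegl obtained such
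log-majorization inequalities for claw-free incomparability graphs. We prove
them for every claw-free graph. More strongly, Stanley's generating function
for the chromatic symmetric functions of clique blow-ups is Schur-positive
coefficientwise in the weights of any one clique, and $e$-positive
coefficientwise in the weight of any one vertex, when the other weights are
nonnegative numbers. The second statement fails for two vertices. The main
step is a general criterion: polynomials $f_1,\dots,f_m$ with nonnegative
coefficients are compatible in the sense of Chudnovsky and Seymour if and only
if the products $\prod_i\sum_j z_jf_j(x_i)$ are Schur-positive
coefficientwise in $z$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ vertices, with a variable $z_v$ for
each vertex. Put
\[
I_G(z;t)=\sum_{S\text{ stable}}t^{|S|}\prod_{v\in S}z_v,
\qquad
\Omega_G(z;x)=\prod_{i\ge1}I_G(z;x_i).
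\]
Write $X_G$ for the chromatic symmetric function \cite{Stanley95}, and
$G[\alpha]$ for the graph in which each vertex $v$ has been replaced by a
clique of size $\alpha_v$. Stanley \cite{Stanley98} observed that
\begin{equation}\label{eq:blowup}
\Omega_G(z;x)=\sum_{\alpha\in\mathbb N^V}
X_{G[\alpha]}(x)\prod_{v\in V}\frac{z_v^{\alpha_v}}{\alpha_v!}.
\end{equation}
Clique blow-ups preserve claw-freeness. The conjecture of Stanley and Gasharov
\cite{Stanley98} therefore said that, for claw-free $G$, each Schur coefficient
of $\Omega_G$ is a polynomial in $z$ with nonnegative coefficients. It was
refuted by Prajapati \cite{Prajapati} and, independently, by Matherne and
Morales \cite{MM}.

The conjecture made two predictions about the roots of $I_G$. The first is that
for all weights $w\in\mathbb R_{\ge0}^V$,
\begin{equation}\label{eq:roots}
I_G(w;t)=\prod_{i=1}^n\bigl(1+u_i(w)t\bigr),
\qquad u_1(w)\ge\dots\ge u_n(w)\ge0 .
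\end{equation}
This is a theorem of Chudnovsky and Seymour \cite{CS}, in the weighted form
due to Engstr\"om \cite{Engstrom}; see also \cite{LR}. The second comes from
work of Siegl \cite{Siegl}: increasing the weights should increase every
product $u_1\cdots u_k$. Does this prediction also survive the
counterexamples?

We prove that it does.

\emph{Earlier work and scope.} Siegl derived log-majorization for the
incomparability graphs of $(3+1)$-free posets, which are Schur-positive by
Gasharov \cite{Gasharov} and $e$-positive by Hikita \cite{Hikita}. That
derivation needs all clique blow-ups of $G$ to be Schur-positive. It extends to
graphs with neither a claw nor a net by way of the $e$-positivity conjectured
in \cite{FHM} and treated in the recent preprint \cite{clawnet}, but it cannot
cover all claw-free graphs. For those, Bayer, Castellano and Celano \cite{BCC}
proved that the coefficients of $s_{(\lambda_1,\lambda_2,1,\dots,1)}$ are
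nonnegative. As far as we know, monotonicity of $u_1\cdots u_k$ was available
in that generality only for $k=1$ (see \cite{ScottSokal}) and in the trivial
range $k\ge\alpha(G)$. The question is implicit in \cite{Siegl}; we have not
seen it stated as a conjecture. Our results concern weighted sums of the
functions $X_{G[\alpha]}$, and do not establish Schur positivity for any new
individual graph.

\begin{theorem}\label{thm:main}
Let $G$ be a claw-free graph.
\begin{enumerate}
\item[(a)] Let $K$ be a clique, and substitute nonnegative real numbers for the
variables $z_v$ with $v\notin K$. Then every coefficient $[s_\lambda]\Omega_G$
is a polynomial in the remaining variables with nonnegative coefficients.
\item[(b)] If $|K|=1$, the same holds for every coefficient
$[e_\lambda]\Omega_G$.
\item[(c)] If $0\le w_v\le w'_v$ for all $v\in V$, then
\[
u_1(w)\cdots u_k(w)\;\le\;u_1(w')\cdots u_k(w')\qquad(1\le k\le n).
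\]
\end{enumerate}
\end{theorem}

The individual $u_i$ need not be monotone. The path with weights $1,z,1$ has
polynomial $1+(2+z)t+t^2$, and $u_2$ decreases as $z$ grows.

Part (a) is a case of a theorem about arbitrary polynomials. Following
\cite{CS}, call $f_1,\dots,f_m$ \emph{compatible} if every nonzero linear
combination of them with nonnegative coefficients has only real roots.

\begin{theorem}\label{thm:compatible}
Let $f_1,\dots,f_m$ be nonzero polynomials with nonnegative coefficients, and
let $F(t)=\sum_jz_jf_j(t)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The polynomials $f_1,\dots,f_m$ are compatible.
\item[(ii)] For every $r\ge1$, each Schur coefficient of $F(x_1)\cdots F(x_r)$
is a polynomial in $z_1,\dots,z_m$ with nonnegative coefficients.
\end{enumerate}
\end{theorem}

The case $m=1$ is Stanley's form \cite{Stanley98} of the
Aissen--Schoenberg--Whitney theorem, which we shall use: a real polynomial $f$
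with $f(0)=1$ has only negative real roots if and only if $\prod_if(x_i)$ is
Schur-positive. Under (i), that result shows that the Schur coefficients take
nonnegative values on the nonnegative orthant. Theorem~\ref{thm:compatible}
gives nonnegativity of each of their coefficients.

\section{Proof of Theorem~\ref{thm:compatible}}

We use the dual Cauchy identity in the following form. If
$f(t)=\prod_k(1+u_kt)$, then
\begin{equation}\label{eq:cauchy}
\prod_if(x_i)=\sum_\lambda s_{\lambda'}(u)\,s_\lambda(x)
=\sum_\lambda m_\lambda(u)\,e_\lambda(x).
\end{equation}

\subsection{A common denominator}

A nonzero real-rooted polynomial $f$ with nonnegative coefficients has all its
roots in $(-\infty,0]$. For $s\ge0$, let $n_f(s)$ be the number of its roots in
$[-s,0]$, counted with multiplicity. The next lemma is from \cite{CS}; we
include a proof for completeness.

\begin{lemma}\label{lem:count}
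If $f$ and $g$ are nonzero compatible polynomials with nonnegative
coefficients, then $|n_f(s)-n_g(s)|\le1$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Both counting functions are right-continuous, so we may assume $s>0$ and
$f(-s)g(-s)\ne0$. For $0\le\theta\le1$, all roots of
$f_\theta=(1-\theta)f+\theta g$ lie in $(-\infty,0]$. By Rouch\'e's theorem,
the number of roots in the disc $|t|<s$ is locally constant in $\theta$,
except where $f_\theta(-s)=0$. This happens for at most one value $\theta_0$.
If it does, then $0<\theta_0<1$ and $g(-s)\ne f(-s)$.

Near $t=-s$, the equation $f_\theta(t)=0$ reads
\[
\frac{f_{\theta_0}(t)}{g(t)-f(t)}=\theta_0-\theta .
\]
If the left side had a multiple zero at $-s$, the equation would have nonreal
solutions for small $\theta_0-\theta$ of a suitable sign. So the zero is
simple, and the number of roots in the disc changes by at most one.
\end{proof}

\begin{lemma}\label{lem:fractions}
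Let $g(t)=\prod_{k=1}^d(1+t/\sigma_k)$ with all $\sigma_k>0$. Let $f$ have
nonnegative coefficients, degree $d$ or $d+1$, and real roots $-\rho_k$ with
\[
0\le\rho_1\le\sigma_1\le\rho_2\le\sigma_2\le\cdots .
\]
Then there are $a,c_0,\dots,c_d\ge0$ such that
\[
\frac{f(t)}{g(t)}=a+c_0t+\sum_{k=1}^d\frac{c_kt}{1+t/\sigma_k}.
\]
Here $c_0>0$ exactly when $\deg f=d+1$. If $f$ and $g$ are coprime, then
$c_1,\dots,c_d>0$.
\end{lemma}

\begin{proof}
If a $\rho$ equals a neighbouring $\sigma$ in the chain, cancel the common
factor and set the corresponding $c_k$ to zero. This preserves the hypotheses,
so we may assume $\rho_1<\sigma_1<\rho_2<\cdots$. The function $f/(tg)$ then
has only simple poles. Its limit $c_0$ at infinity is positive if $\deg f=d+1$
and zero otherwise. Its residue at $0$ is $a=f(0)\ge0$. At $t=-\sigma_k$ the
signs of $f(t)$, $t$ and $g'(t)$ are $(-1)^k$, $-1$ and $(-1)^{k-1}$, so the
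residue there is positive. Multiply the partial fraction expansion by $t$.
\end{proof}

\subsection{Rank-one perturbations}

Siegl \cite{Siegl} used representations of the general linear group to prove
Schur positivity for products built from $\det(I+t\sum_iz_iv_iv_i^*)$ with
fixed vectors $v_i$. We need a related statement in which the variables are the
squared moduli of the coordinates of a single vector.

\begin{lemma}\label{lem:rankone}
Fix real numbers $u_0,\dots,u_d\ge0$, and let
\[
\Phi(t)=\prod_{k=0}^d(1+u_kt)\cdot
\Bigl(a+\sum_{k=0}^d\frac{c_kt}{1+u_kt}\Bigr).
\]
For every $r$, each Schur coefficient of $\Phi(x_1)\cdots\Phi(x_r)$ is a
polynomial in $a,c_0,\dots,c_d$ with nonnegative coefficients.
\end{lemma}

\begin{proof}
Let $\lambda$ be a partition of $N$ with at most $r$ parts, and let $D(a,c)$ be
the coefficient of $s_\lambda(x_1,\dots,x_r)$. This is a homogeneous polynomial
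of degree $r$, so it suffices to treat $D(1,c)$.

For $v\in\mathbb C^{d+1}$, let $M(v)$ be the matrix obtained by appending the
column $v$ to $\diag(\sqrt{u_0},\dots,\sqrt{u_d})$. Then
$MM^*=\diag(u)+vv^*$. When $a=1$ and $c_k=|v_k|^2$, the matrix determinant
lemma gives $\Phi(t)=\det(I+tMM^*)$. By \eqref{eq:cauchy}, $D(1,c)$ is the
value of $s_{\lambda'}$ at the eigenvalues of $MM^*$.

Let $P$ be the orthogonal projection of $(\mathbb C^{d+1})^{\otimes N}$ onto
its $\lambda'$-isotypic component under the symmetric group $S_N$. Let
$\kappa>0$ be the dimension of the irreducible $S_N$-module indexed by
$\lambda'$. By Schur--Weyl duality,
\[
\kappa\,D(1,c)=\tr\bigl(P(MM^*)^{\otimes N}P\bigr)=\sum_j|q_j(v)|^2,
\]
where the $q_j(v)$ are the entries of the matrix $PM(v)^{\otimes N}$. Each of
these is a polynomial $q_j(v)=\sum_\beta q_{j,\beta}v^\beta$ involving no
complex conjugates.

The left side depends only on the moduli $|v_k|$. Replace each $v_k$ by
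$e^{\mathrm i\theta_k}v_k$ and average over all $\theta_k\in[0,2\pi]$. The
cross terms on the right vanish, leaving
\[
\kappa\,D(1,c)=\sum_\beta\Bigl(\sum_j|q_{j,\beta}|^2\Bigr)c^\beta .
\]
This holds for all $c\in\mathbb R_{\ge0}^{d+1}$, hence identically.
\end{proof}

\subsection{The equivalence}

Assume (i). Dividing every $f_j$ by $t$, when this is possible, preserves
compatibility. It divides $F(x_1)\cdots F(x_r)$ by $x_1\cdots x_r$, which only
reindexes the Schur coefficients. We may therefore assume that $f_j(0)>0$ for
some $j$.

Write the roots of $f_j$ as $-\rho_{j,1}\ge-\rho_{j,2}\ge\cdots$, and put
$\rho_{j,k}=\infty$ for $k>\deg f_j$. Then
\begin{equation}\label{eq:interlace}
\rho_{i,k}\le\rho_{j,k+1}\qquad\text{for all }i,j,k.
\end{equation}
Otherwise $s=\rho_{j,k+1}$ would be finite, with $n_{f_j}(s)\ge k+1$ and
$n_{f_i}(s)\le k-1$, contrary to Lemma~\ref{lem:count}.

Let $d=\min_j\deg f_j$ and $\sigma_k=\max_j\rho_{j,k}$ for $1\le k\le d$.
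These numbers are finite and positive. By \eqref{eq:interlace}, each $f_j$ has
degree $d$ or $d+1$, and $\rho_{j,k}\le\sigma_k\le\rho_{j,k+1}$. Thus
Lemma~\ref{lem:fractions} applies to every $f_j$ with the same polynomial $g$.
Multiply the resulting expansions by $z_j$ and add. This writes $F$ in the form
$\Phi$ of Lemma~\ref{lem:rankone}, with $u_0=0$ and $u_k=1/\sigma_k$, where
$a,c_0,\dots,c_d$ are linear forms in $z$ with nonnegative coefficients.
Statement (ii) follows.

Conversely, assume (ii), and substitute nonnegative numbers, not all zero, for
the $z_j$. Write the result as $bt^\ell f(t)$ with $b>0$ and $f(0)=1$. Then
$f(x_1)\cdots f(x_r)$ is Schur-positive for every $r$. By Stanley's theorem
quoted in the introduction, $f$ is real-rooted. \qed

\section{Proof of Theorem~\ref{thm:main}}

We suppress the weights in $I_G$, and write $N[v]$ for the closed
neighbourhood of $v$.

\subsection{Cliques}

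A stable set contains at most one vertex of $K$, so
\begin{equation}\label{eq:clique}
I_G(t)=I_{G-K}(t)+\sum_{v\in K}z_v\,t\,I_{G-N[v]}(t).
\end{equation}
The polynomials $I_{G-K}$ and $tI_{G-N[v]}$ involve only weights outside $K$.
They are nonzero and have nonnegative real coefficients. We claim that they are
compatible. A nonnegative combination in which $I_{G-K}$ has positive
coefficient is a multiple of $I_G(w;t)$ for some $w\ge0$, so it is real-rooted
by \eqref{eq:roots}. Any other nonzero nonnegative combination is a limit of
these, and is real-rooted by Hurwitz's theorem.

Apply Theorem~\ref{thm:compatible}, and set the variable attached to $I_{G-K}$
equal to $1$. Since $I_G(0)=1$, the coefficient of $s_\lambda$ does not depend
on $r$ once $r\ge\ell(\lambda)$. This proves (a).

\subsection{Log-majorization}

Raise the weights from $w$ to $w'$ one vertex at a time. Part (a) and
\eqref{eq:cauchy} give $s_\mu(u(w))\le s_\mu(u(w'))$ for every partition $\mu$.
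These inequalities imply (c) by a theorem of Siegl \cite{Siegl}. The direction
we need is short.

Let $\mu=(N^k)$ have $k$ parts equal to $N$. For $u_1\ge\dots\ge u_n\ge0$, the
largest monomial of $s_\mu(u)$ is $(u_1\cdots u_k)^N$. A semistandard tableau
is determined by the number of times each entry occurs in each row, so there
are at most $(N+1)^{kn}$ tableaux of shape $\mu$. Hence
\[
\bigl(u_1(w)\cdots u_k(w)\bigr)^N\le s_\mu(u(w))\le s_\mu(u(w'))
\le(N+1)^{kn}\bigl(u_1(w')\cdots u_k(w')\bigr)^N .
\]
Take $N$th roots and let $N\to\infty$.

\subsection{A single vertex}

For (b) we show that, as a function of one weight, $I_G$ is the independence
polynomial of a disjoint union of paths.

Call a pair of polynomials $(A,B)$ \emph{alternating} if $A(0)=B(0)=1$ and the
roots of $AB$ are negative, simple, and belong in turn to $A,B,A,B,\dots$ when
listed by increasing modulus. We include the pair $(1,1)$. The next lemma is
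the classical Stieltjes continued fraction, phrased for paths.

\begin{lemma}\label{lem:stieltjes}
If $(A,B)\ne(1,1)$ is alternating, then there is a path $Q$ with positive
vertex weights and an end vertex $q$ such that $A=I_Q$ and $B=I_{Q-q}$.
\end{lemma}

\begin{proof}
We use induction on $\deg A+\deg B$. If $B=1$, then $A$ is linear and $Q$ is a
single vertex. Otherwise let $-\sigma_1>\dots>-\sigma_d$ be the roots of $B$.
Lemma~\ref{lem:fractions} gives
\[
\frac{A(t)-B(t)}{tB(t)}=c_0+\sum_{k=1}^d\frac{c_k}{1+t/\sigma_k},
\]
with $c_1,\dots,c_d>0$, and with $c_0>0$ exactly when $\deg A=d+1$. Thus
$A=B+ctC$, where $c=c_0+\dots+c_d>0$, $C(0)=1$ and $\deg C=\deg A-1$. The right
side of the display has a zero between any two consecutive poles. If $c_0>0$,
it has another to the left of $-\sigma_d$. These account for all roots of $C$,
so $(B,C)$ is alternating. Take the path that represents $(B,C)$, and attach a
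new vertex $q$ of weight $c$ to its distinguished end.
\end{proof}

\begin{lemma}\label{lem:path}
Let $A$ and $B$ have nonnegative coefficients and constant term $1$, and
suppose that $A$ and $tB$ are compatible. Then there is a disjoint union of
paths $L$, with one vertex of weight $z$ and positive real weights on all
others, such that $I_L(t)=A(t)+ztB(t)$.
\end{lemma}

\begin{proof}
A common factor $1+ut$ of $A$ and $B$ can be represented by an isolated vertex
of weight $u$, and removing it preserves the hypotheses. So assume that $A$ and
$B$ are coprime.

List the roots of $tB$ and $A$, with multiplicity, by increasing modulus.
Record $+1$ for a root of $tB$ and $-1$ for a root of $A$. Equal roots carry
the same sign, so Lemma~\ref{lem:count} shows that every partial sum lies in
$\{-1,0,1\}$. Cut the list into consecutive blocks of two, leaving a last block
of size one if necessary. Each block of size two contains one root of each
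polynomial.

Call a block positive or negative according to its first sign. The first block
starts with the root $0$ and is positive. Factor $A=A_+A_-$ and $B=B_+B_-$,
with constant terms $1$, according to whether a nonzero root lies in a positive
or a negative block. Both $(A_+,B_+)$ and $(A_-,B_-)$ are alternating.

Represent these pairs by paths as in Lemma~\ref{lem:stieltjes}, using an empty
path for a pair $(1,1)$. Join a new vertex of weight $z$ to the distinguished
end of each nonempty path. The resulting path has independence polynomial
$A_+A_-+ztB_+B_-=A+ztB$.
\end{proof}

Now let $K=\{v\}$. We have seen that $I_{G-v}$ and $tI_{G-N[v]}$ are
compatible. By \eqref{eq:clique} and Lemma~\ref{lem:path}, there is a weighted
disjoint union of paths $L$ with $\Omega_G=\Omega_L$, identically in $z_v$.
Every $L[\alpha]$ is a unit interval graph. Hikita's theorem \cite{Hikita}
states that the chromatic symmetric function of such a graph is $e$-positive.
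Part (b) now follows from \eqref{eq:blowup} applied to $L$. \qed

\begin{remark}
By \eqref{eq:blowup}, part (a) has the following meaning. Fix the size of a
clique blow-up of $G$ and the multiplicities $\alpha_v$ for $v\in K$, and
distribute the remaining vertices over $V\setminus K$ according to any
multinomial law. Then the expectation of $X_{G[\alpha]}$ is Schur-positive.
This holds even when $G$ is one of the counterexamples of \cite{Prajapati,MM}.
\end{remark}

\section{Sharpness}

The \emph{net} is a triangle with a pendant vertex at each corner. Stanley
\cite{Stanley95} noted that it is claw-free and not $e$-positive. Two free
weights already detect this failure.

\begin{proposition}
The following limits apply to Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] If $G$ has an induced claw, then (a) and (b) fail for every choice
of $K$. Thus each of them characterizes claw-free graphs.
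\item[(ii)] Part (b) fails if two arbitrary weights are left free.
\item[(iii)] Part (a) fails if $K$ may be an arbitrary set of vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), give weight $1$ to the vertices of a claw and $0$ to all others. Then
$I_G(t)=(1+t)^3+t$. This cubic has positive derivative on the real line, so it
has two nonreal roots. By Stanley's theorem, $\Omega_G$ is not Schur-positive
at these weights. Either (a) or (b) would force it to be.

For (ii), take the net. Give two pendant vertices weights $y$ and $z$, and the
other four vertices weight $1$. Then $I_G(t)=1+a_1t+a_2t^2+a_3t^3$, where
\[
a_1=4+y+z,\qquad a_2=2+3y+3z+yz,\qquad a_3=y+z+2yz .
\]
In three variables, $m_{(3,3)}=e_2^3-3e_1e_2e_3+3e_3^2$. Hence
\eqref{eq:cauchy} gives
\[
[yz]\,[e_{(3,3)}]\,\Omega_G=[yz]\bigl(a_2^3-3a_1a_2a_3+3a_3^2\bigr)
=120-3\cdot44+3\cdot2=-6 .
\]

For (iii), let $G$ be the claw-free graph on $12$ vertices with
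$[s_{(3,3,3,3)}]X_G=-64$ given in \cite[Theorem~1]{Prajapati}, and let $K=V$.
By \eqref{eq:blowup}, this number is the coefficient of $\prod_vz_v$ in
$[s_{(3,3,3,3)}]\Omega_G$.
\end{proof}

We do not know whether (a) holds for every pair of nonadjacent vertices, or
whether (b) holds for every clique.

\section*{Provenance}
No computer calculation is used. Apart from standard algebra and complex
analysis, parts (a) and (c) of Theorem~\ref{thm:main} depend only on the
real-rootedness theorem \eqref{eq:roots}. Hikita's theorem is needed only for
part (b).

\end{document}
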